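# ON THE $p$-ADIC $L$-FUNCTION AND THE SHAFAREVICH–TATE GROUPS OF HECKE CHARACTERS AT AN INERT PRIME

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We construct a two-variable $p$-adic $L$-function for the Hecke characters of an imaginary quadratic field which are unramified at an inert prime $p\ge5$. It is a series of hypergeometric type, with poles along a dense set of lines. It is rigid analytic on a product of two Drinfeld domains, and its boundary values are the critical $L$-values of type $(k,-j)$ divided by an explicit factor. There is one such function for $k<p(j+1)$ and another for $k\ge p(j+1)$. The precise statement is in Section 2.2.

For a CM elliptic curve over $\mathbf Q$ we deduce Kummer congruences in both weights, outside a set of arbitrarily small density. We also prove that the $p$-parts of the Shafarevich–Tate groups of the associated motives $\mathcal M_{k,j}$, with $k\not\equiv pj \bmod (p^2-1)$, have a limiting distribution.

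# CHAPTER 1. INTRODUCTION

Kummer's congruences say that the values of the Riemann zeta function at negative integers vary continuously in the $p$-adic topology. Iwasawa theory explains this on the arithmetic side, where a single module controls the groups whose orders these values compute. The Tamagawa number conjecture of Bloch and Kato [4] attaches such a group to every special value. One would like to know how the values and the groups vary in a family.

Let $K$ be an imaginary quadratic field. The critical values of its Hecke characters are indexed by two weights $(k,j)$. If $p$ splits in $K$, they are interpolated by the $p$-adic $L$-function of Manin–Vishik and Katz [13]. If $p$ is inert, Han [11] and Tsuji [20] studied the Tamagawa number conjecture one pair $(k,j)$ at a time. Han points out that in this case the $p$-adic $L$-function is missing.

**Problem.** *For an inert prime $p$, interpolate the critical values in both weights, and describe how the Shafarevich–Tate groups vary with $(k,j)$.*

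Three kinds of partial answers are known.

First, one can put $j=0$. Katz [14], Rubin [17], and Schneider and Teitelbaum [19] obtained congruences and an interpolation in the single variable $k$.

Secondly, one can use characters ramified at $p$. Rubin [18] and Burungale, Kobayashi and Ota [5] treat anticyclotomic characters of finite order. Andreatta and Iovita [1] let the weight vary when the conductor at $p$ is large.

Thirdly, Bannai and Kobayashi [2] showed that the Kronecker theta function generates all the critical values. At a split prime its expansion is integral and gives Katz's measure. At an inert prime it has unbounded denominators, and its radius of convergence gives divisibilities of the values rather than an interpolation.

The goal of this paper is to solve the Problem for $p\ge 5$ and characters unramified at $p$. We write a critical value as a contour integral on the formal group and move the contour to a circle where one binomial factor dominates. The right circle depends on the real ratio $k/j$, which is why there are two $p$-adic $L$-functions. Dividing by the dominant binomial coefficient leaves a convergent series of rational functions of the weights. Such series are modelled on the $\Gamma$-series of Gelfand, Kapranov and Zelevinsky [9]. Like Borel's monogenic functions, they have dense poles and converge almost everywhere.

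We do not treat ramified $p$ or $p\le3$. The interpolation is proved for every $K$. The applications are proved in the setting of [11], where $K$ has class number one.

The contents are as follows.

- In chapter 2 we define $\Gamma$-series, state the results, and show that a nonzero $\Gamma$-series is nonzero almost everywhere.
- In chapter 3 we expand the Kronecker theta function on the formal group.
- In chapter 4 we construct the $p$-adic $L$-functions and find their poles.
- In chapter 5 we express the Bloch–Kato local condition by Eisenstein–Kronecker numbers.
- In chapter 6 we treat the Shafarevich–Tate groups.

# CHAPTER 2. MAIN THEOREM; PRELIMINARY RESULTS

*Notation.* Fix a prime $p\ge5$ and embeddings of $\bar{\mathbf Q}$ in $\mathbf C$ and $\mathbf C_p$. Put $q=p^2$ and $\varpi=-p$. We write $v$ for the valuation with $v(p)=1$, and also for the Gauss valuation on a Tate algebra. Real logarithms are to base $p$.

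## 2.1 $\Gamma$-series

For $m\ge0$ put
$$[x]_m=x(x-1)\cdots(x-m+1),\qquad [x]_{-m}=\frac1{(x+1)\cdots(x+m)}.$$
For $x\in\mathcal O_{\mathbf C_p}$ and $m\ge1$ we have $v([x]_m)\ge0$ and
$$v([x]_{-m})\ge-\frac m4-\max_{1\le s\le m}v(x+s).\tag{2.1.1}$$
Indeed, if the maximum is attained at $s_0$, then $v(x+s)\le v(s-s_0)$ for $s\ne s_0$. The sum of these bounds is at most $m/(p-1)$.

Fix an integer $t$. Let $a,b$ be variables, and put $\alpha=pa-t$.

**Definition 1.** A *$\Gamma$-series* is a series
$$S(a,b)=\sum_{m,n\in\mathbf Z,\ m+n\ge0}h_{m,n}(a,b)\,[\alpha]_m[b]_n$$
with $h_{m,n}\in\mathbf C_p\langle a,b\rangle$ and $v(h_{m,n})\ge\frac12\max(|m|,|n|)-C$ for some constant $C$. A term in which $[b]_n=0$ is counted as zero.

**Definition 2.** A point $(a,b)\in\mathcal O_{\mathbf C_p}^2$ is *$N$-admissible* if, for every integer $s\ge1$,

- $v(b+s)\le N+2\log s$, and
- $v(\alpha+s)\le N+2\log s$, unless $b\in\{0,\dots,s-1\}$.

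It is *admissible* if it is $N$-admissible for some $N$.

The set $\mathcal D_N$ of $N$-admissible points of $\mathbf Z_p^2$ is compact. Its complement has Haar measure $O(p^{-N})$, because $\sum s^{-2}$ converges.

**Lemma 1.** *A $\Gamma$-series converges uniformly on the $N$-admissible points to a bounded continuous function. It is rigid analytic on $(\mathcal O_{\mathbf C_p}\setminus\mathbf Z_p)^2$.*

*Proof.* At most one of $m,n$ is negative. If $m<0$ and $[b]_n\neq0$, then $n\ge|m|$, so the bound on $v(\alpha+s)$ applies for all $s\le|m|$. By (2.1.1), a term with $\max(|m|,|n|)=M\ge1$ has valuation at least $M/4-2\log M-N-C$. Each term is continuous, since it is a continuous multiple of a factor which is bounded, and continuous where $[b]_n\ne0$. Finally, the affinoid on which $v(a-x),v(b-x)\le N$ for all $x\in\mathbf Z_p$ consists of $(N+1)$-admissible points. ∎

## 2.2 Hecke characters and the main theorem

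Let $K$ be an imaginary quadratic field of discriminant $-d_K$ in which $p$ is inert. Write $\mathcal O$ for the integers of $K_p$, and $W=W(\bar{\mathbf F}_p)$. Fix an ideal $\mathfrak f\ne(1)$ prime to $p$. Choose $\Omega$ so that, for $L=\Omega\mathfrak f$, the Weierstrass model $E:y^2=4x^3-g_2x-g_3$ of $\mathbf C/L$ is defined over the Hilbert class field and has good reduction over $W$. This is possible by the theory of complex multiplication. In Section 3.2 we define two $p$-adic periods $\Omega_1,\Omega_2\in W^\times$.

We consider pairs of integers $0\le j<k$, and always write $J=j+1$. The other critical values are obtained from these by the functional equation. The *sign* of $(k,j)$ is $+$ if $k<pJ$, and $-$ otherwise. Define integers $a,b,t$, with $0\le t<q-1$, by
$$\begin{aligned}(+)&\qquad pk-J=(q-1)b+t,&&a=k-pb;\\(-)&\qquad k-pJ=(q-1)b+t,&&a=-J-pb.\end{aligned}$$
A *branch* is the set of pairs with a given sign and a given $t$. On a branch we have
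$$\begin{aligned}(+)&\qquad k=a+pb,&&J=\alpha+b;\\(-)&\qquad k=-\alpha-b,&&J=-a-pb.\end{aligned}\tag{2.2.1}$$
These changes of variables are invertible over $\mathbf Z_p$. Always $b\ge0$. For sign $+$ we have $\alpha\ge0$, and for sign $-$ we have $\alpha+b<0$. Put
$$\gamma(k,j)=\frac{\Omega_1^k\Omega_2^J}{J}\times\begin{cases}\varpi^{-b}\dbinom Jb&(+)\\[2mm]\varpi^{-b-J}\dbinom{-k}b&(-).\end{cases}$$

Let $\mathfrak a_1,\dots,\mathfrak a_h$ be integral ideals prime to $p\mathfrak f$ representing the ray classes modulo $\mathfrak f$. A Hecke character $\chi$ modulo $\mathfrak f$ has type $(k,-j)$ if $\chi((x))=x^k\bar x^{-j}$ for $x\equiv1 \pmod{\mathfrak f}$. The Euler factors at $\mathfrak f$ are omitted from all $L$-functions.

**Main Theorem.** *For each branch there are $\Gamma$-series $L_1,\dots,L_h$ such that, for every $(k,j)$ in the branch and every Hecke character $\chi$ modulo $\mathfrak f$ of type $(k,-j)$,*
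$$\Big(\frac{2\pi}{\mathbf N\mathfrak f\sqrt{d_K}}\Big)^j\,\frac{L(\chi^{-1},0)}{\Omega^{k+j}}=\gamma(k,j)\sum_{i=1}^h\chi(\mathfrak a_i)^{-1}L_i(a,b).$$

For the next two theorems assume, as in [11], that $E$ is defined over $\mathbf Q$ and that $\mathfrak f$ is the conductor of its Grössencharacter $\psi$. Put
$$\mathcal L(k,j)=\Big(\frac{2\pi}{\mathbf N\mathfrak f\sqrt{d_K}}\Big)^j\,\frac{L(\bar\psi^{k+j},k)}{\Omega^{k+j}}.$$
Densities are taken inside a branch, by counting pairs with $k\le R$ as $R\to\infty$.

**Theorem 1.** *On each branch there is a $\Gamma$-series $L_p$, unique as a function on admissible points, with $\mathcal L(k,j)=\gamma(k,j)L_p(a,b)$. Moreover:*

1. *$L_p\ne0$ almost everywhere on $\mathbf Z_p^2$.*
2. *For every $\varepsilon>0$ there is a set of upper density $<\varepsilon$ outside which $\mathcal L/\gamma$ has bounded valuation and is a uniformly $p$-adically continuous function of $(k,j)$.*
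3. *If the sign is $+$, the poles of $L_p$ are dense in $\mathbf Z_p^2$, and $\mathcal L/\gamma$ is unbounded on every residue class modulo every power of $p$.*

Part (2) is the system of Kummer congruences, and it shows that $\gamma$ has the right size. Part (3) shows that the exceptional set is needed.

Let $\varphi=\psi_p^k\bar\psi_p^{-j}$, and let $\mathrm{Sel}(k,j)$ be the Bloch–Kato Selmer group of $(K_p/\mathcal O)(\varphi)$ over $K$. When it is finite, it is obtained from the $p$-part of the Shafarevich–Tate group of the motive $\mathcal M_{k,j}$ of [11] by tensoring with $\mathcal O$.

**Theorem 2.** *Fix a branch on which $k\not\equiv pj\pmod{q-1}$. For every $\varepsilon>0$ there are an integer $n$ and a set of upper density $<\varepsilon$ outside which $\mathrm{Sel}(k,j)$ is finite and depends, up to isomorphism, only on $(k,j)$ modulo $p^n$.*

*Consequently, for every finite $\mathcal O$-module $M$, the pairs with $\mathrm{Sel}(k,j)\cong M$ have a natural density, and these densities add up to $1$.*

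The congruence condition is the hypothesis made at inert primes in [11].

## 2.3 More preliminary results

**Lemma 2.** *Let $\ell(x)$ be $x$ or $px-t$, and put $Q_n=(\ell+1)\cdots(\ell+n)$. Let $F=\sum_{n\ge0}w_n/Q_n$, with $w_n\in\mathbf C_p\langle x\rangle$ and $v(w_n)\ge n/2-C$. Put*
$$N(x)=\sup_{n\ge1}\big(v(\ell(x)+n)-2\log n\big).$$
*If $N(x_0)<\infty$ and $F(x_0)\ne0$ for some $x_0\in\mathcal O_{\mathbf C_p}$, then $F\ne0$ almost everywhere on $\mathbf Z_p$.*

*Proof.* Write the $M$-th partial sum as $F_M=P_M/Q_M$. Since $v(Q_n/Q_M)\le(n-M)/4+1$ for $n\ge M$, the $F_M$ form a Cauchy sequence for the Gauss valuation.

Suppose its limit is zero. Then $P_M=-\sum_{n>M}w_nQ_M/Q_n$ has valuation at least $M/2-C-1$. By (2.1.1) we get $F_M(x_0)\to0$, a contradiction.

So for large $M$ both $v_0=v(F_M)$ and the reduction of $F_M$, suitably scaled, are independent of $M$. Hence the number $d$ of zeros minus poles of $F_M$ in the closed unit disc is independent of $M$.

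For $\xi$ in that disc, $\int_{\mathbf Z_p}v(x-\xi)\,dx\le1/(p-1)$, with equality if $\xi\in\mathbf Z_p$. The zeros of $Q_M$ in the disc lie in $\mathbf Z_p$. Weierstrass preparation therefore gives
$$\int_{\mathbf Z_p}v(F_M(x))\,dx\le v_0+\frac d{p-1}.$$
By (2.1.1), $v(F_M(x))\ge-C'-N(x)$ with $C'$ independent of $M$. The function $N(x)$ is integrable, since it exceeds $N$ on a set of measure $O(p^{-N})$. Fatou's lemma gives $\int v(F(x))\,dx<\infty$. ∎

**Proposition 1.** *A $\Gamma$-series which is nonzero at one admissible point $(a_0,b_0)$ is nonzero almost everywhere on $\mathbf Z_p^2$.*

*Proof.* If $b_0$ is a non-negative integer, only terms with $m\ge-b_0$ occur in $S(a,b_0)$. It is then a nonzero meromorphic function of $a$ on the closed unit disc. Otherwise Lemma 2 applies to $S(a,b_0)$, after collecting the terms with $m\ge0$ in $w_0$. In both cases, for almost every $a\in\mathbf Z_p$, we have $S(a,b_0)\ne0$ and $v(\alpha+s)-2\log s$ is bounded above. For each such $a$, apply Lemma 2 to $b\mapsto S(a,b)$. Then use Fubini's theorem. ∎

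**Proposition 2.** *Fix a branch and a $\Gamma$-series $S$.*

1. *Every pair of the branch is admissible. The pairs outside $\mathcal D_N$ have upper density $O(p^{-N})$.*
2. *If $S$ is not identically zero, the upper density of the pairs with $v(S(a,b))\ge M$ tends to $0$ as $M\to\infty$.*

*Proof.* (1) The integers $b+s$ for $s\ge1$, and $\alpha+s$ for $1\le s\le b$, are nonzero. For $k\le R$ they are $O(R+s)$. Hence the condition indexed by $s$ can fail only when $s=O(\sqrt R)$. For a given $s$ it fails for $O(R^2p^{-N}s^{-2}+R)$ pairs. The total is $O(R^2p^{-N}+R^{3/2})$.

(2) The sets $\{z\in\mathcal D_N:v(S(z))\ge M\}$ are compact. By Proposition 1 their measures tend to $0$ as $M\to\infty$. The pairs of a branch are equidistributed modulo every $p^n$, so the upper density of those in a compact set is at most its measure. Now use (1). ∎

# CHAPTER 3. EISENSTEIN–KRONECKER NUMBERS; THE FORMAL GROUP

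## 3.1 The Kronecker theta function

Let $\sigma,\zeta,\wp$ be the Weierstrass functions of $L$, and let
$$A=\frac{|\Omega|^2\,\mathbf N\mathfrak f\sqrt{d_K}}{2\pi}$$
be its area divided by $\pi$. For a torsion point $P\ne0$ represented by $z_0\in\mathbf C$, put
$$e_{k,j}(P)=A^{-j}\sum_{u\in z_0+L}\frac{\bar u^j}{u^k|u|^{2s}}\bigg|_{s=0}.$$
Extend $e_{k,j}$ linearly to divisors. For $x\in\mathcal O_K$ with $xP\ne0$, the definition gives
$$\sum_{Q\in E[x]}e_{k,j}(P+Q)=x^k\bar x^{-j}e_{k,j}(xP).\tag{3.1.1}$$

Let $s_2$ be the constant for which $E_1(u)=\zeta(u)-s_2u-\bar u/A$ is periodic. Put
$$Z_P(z)=\zeta(z_0+z)-s_2(z_0+z)-\bar z_0/A,$$
$$F(u,w)=\frac{\sigma(u+w)}{\sigma(u)\sigma(w)}e^{-w\zeta(u)}=\frac1{\sigma(w)}\exp\Big(-\sum_{n\ge2}\wp^{(n-2)}(u)\frac{w^n}{n!}\Big).$$
The generating function of [2, Theorem 1.17], factored as in [3], is
$$e^{wZ_P(z)}F(z_0+z,w)=\frac1w+\sum_{j\ge0}\Phi_{j,P}(z)\frac{w^j}{j!},\qquad \Phi_{j,P}(z)=\sum_{k\ge1}(-1)^{k+j-1}e_{k,j}(P)z^{k-1}.\tag{3.1.2}$$

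We also use the addition formula
$$E_1(u+u')-E_1(u)-E_1(u')=\frac12\,\frac{\wp'(u)-\wp'(u')}{\wp(u)-\wp(u')}.\tag{3.1.3}$$
The square of the right side is $\wp(u)+\wp(u')+\wp(u+u')$. Let $P$ have order $n$. Summing (3.1.3) over $(u,u')=(iP,P)$ for $1\le i\le n-2$ gives $-nE_1(P)$ on the left. So $E_1(P)$ is algebraic, and it lies in $W$ if $p\nmid n$.

## 3.2 Expansion on the formal group

The formal group $\hat E$ is a Lubin–Tate group for $\mathcal O$. Over $W$ we can therefore choose a coordinate $T$ whose logarithm is
$$\lambda(T)=\sum_{n\ge0}\frac{T^{q^n}}{\varpi^n}.$$
Define $\Omega_1\in W^\times$ by $\lambda(T)=\Omega_1z$, and put $\mu(T)=\lambda(T^p)$. We write $\oplus$ for the group law and $[x]$ for the action of $x\in\mathcal O$. Modulo $p$ we have $(X\oplus Y)^p\equiv X^p\oplus Y^p$ and $([x]T)^p\equiv[\bar x](T^p)$. Hence
$$\mu(X\oplus Y)\equiv\mu(X)+\mu(Y),\qquad\mu([x]T)\equiv\bar x\mu(T)\pmod p.\tag{3.2.1}$$

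From now on $P\ne0$ has order prime to $p$. We regard $Z_P$ and $\Phi_{j,P}$ as power series in $T$.

**Lemma 3.** *There is $\Omega_2\in W^\times$, independent of $P$, such that $y(T)=\Omega_2\mu(T)/\varpi$ satisfies $Z_P-y\in W[[T]]$.*

*Proof.* Since $p\nmid d_K$, the module $H^1_{\rm dR}(E/W)$ is the sum of two eigenlines for $\mathcal O_K$. They are spanned by $dz$ and $\eta=(\wp+s_2)dz$. In particular $s_2\in W$.

The crystalline Frobenius is semilinear and commutes with $\mathcal O_K$. As $p$ is inert, it exchanges the two lines. It is divisible by $p$ on $dz$, and its determinant has valuation one. So it sends $dz$ to $p\eta$ times a unit.

Restrict to the formal disc at $P$, where Frobenius is computed by the lift $T\mapsto T^p$ (see [15, §5]). Since $dZ_P=-\eta$, we obtain a unit $\Omega_2$, independent of $P$, for which $h=Z_P-Z_P(0)-y$ has bounded coefficients.

The series $h(X\oplus Y)-h(X)-h(Y)$ is integral. For the contribution of $y$ this follows from (3.2.1). The contribution of $Z_P$ is a power series which, by (3.1.3), lies in $Y^{-1}W[[X,Y]]$.

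If $h$ were not integral, some $p^rh$ with $r\ge1$ would reduce to a nonzero homomorphism $\hat E\to\hat{\mathbf G}_a$ over $\bar{\mathbf F}_p$. This is impossible, because $\hat E$ has finite height. Finally, $Z_P(0)=E_1(P)\in W$. ∎

**Lemma 4.** *There are $G_i\in W[[T]][1/p]$, whose coefficients have valuation at least $-i/4$, such that for all $j$*
$$\frac{\Phi_{j,P}}{j!}=\sum_{i=0}^JG_i\frac{y^{J-i}}{(J-i)!}.\tag{3.2.2}$$
*Here $G_0=1$ and $G_1=Z_P-y$.*

*Proof.* Put $\sum G_iw^i=e^{w(Z_P-y)}\,wF(z_0+z,w)$. Then (3.2.2) follows from (3.1.2).

The derivatives of $\wp$ are integral on the disc at $P$. So the coefficient of $w^i$ in each exponential factor lies in $(i!)^{-1}W[[T]]$. By Weierstrass's recursion, the derivatives of $\sigma$ at $0$ lie in $\mathbf Z[1/6,g_2,g_3]$. So the coefficient of $w^i$ in $\sigma(w)/w$ has valuation at least $-v((i+1)!)\ge-i/4$. The bound $-i/4$ is preserved by products, and by inverses of series with constant term $1$. ∎

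Thus $\Phi_{j,P}$ is rigid analytic on the open unit disc. This disc contains all of $E[p^\infty]$, since $E$ is supersingular. The next lemma is a form of the compatibility with torsion translation studied in [2, 3].

**Lemma 5.** *For $\omega\in E[p^\infty]$, the Taylor expansion of $\Phi_{j,P}$ at $\omega$, in the parameter $z$, is $\Phi_{j,P+\omega}(z)$.*

*Proof.* The coefficients of $F$ are rational functions on $E$, so it suffices to prove this for $Z_P$. By (3.1.3), $R_\omega(u)=E_1(u+\omega)-E_1(u)$ is a rational function. The rigid function
$$Z_P(T\oplus\omega)-Z_P(T)-R_\omega(P+T)$$
has derivative zero, so it is a constant $c(\omega)$. Since $R_{\omega+\omega'}(u)=R_\omega(u+\omega')+R_{\omega'}(u)$, the map $c$ is a homomorphism from $E[p^\infty]$ to $\mathbf C_p$. Hence $c=0$. ∎

# CHAPTER 4. CONSTRUCTION OF THE $p$-ADIC $L$-FUNCTION

## 4.1 A residue formula

We prove the following interpolation of Eisenstein–Kronecker numbers.

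**Theorem 3.** *For every point $P\ne0$ of order prime to $p$ and every branch, there is a $\Gamma$-series $S_P$ with $e_{k,j}(P)=\gamma(k,j)S_P(a,b)$ on the branch.*

Put $g_i=T\lambda'(T)(\varpi/\Omega_2)^iG_i$. Its coefficients have valuation at least $3i/4$. By Lemma 4,
$$\Xi:=J\Big(\frac\varpi{\Omega_2}\Big)^J\Phi_{j,P}\frac{d\lambda}{\lambda^k}=\sum_{i\ge0}[J]_i\,g_i\,\frac{\mu^{J-i}}{\lambda^{k}}\,\frac{dT}T.$$
Since $k+J\equiv t\pmod2$, Lemma 5 gives
$$\operatorname{Res}_\omega\Xi=(-1)^tJ\Big(\frac\varpi{\Omega_2}\Big)^J\Omega_1^{1-k}\,e_{k,j}(P+\omega)\qquad(\omega\in E[p^\infty]).\tag{4.1.1}$$

Given an integer $e\ge1$, put $X=T^e/\varpi$. We consider Laurent series in $T$ over $\mathbf C_p\langle a,b\rangle$ which converge on the annulus $1/2\le e\,v(T)\le2$. For $\tau\in\{1/2,2\}$, let $v_\tau$ be the Gauss valuation with $v_\tau(T)=\tau/e$.

**Lemma 6.** *Let $0\le l<e$, and let $H_s$ $(s\ge0)$ be such series, with $v_\tau(H_s)\ge s/2$ for both values of $\tau$. Let $h_{m,n}$ be $\varpi^n$ times the coefficient of $T^{l+en}$ in $H_{m+n}$. Then the $h_{m,n}$ define a $\Gamma$-series $S$. At integers $a,b$ with $b\ge0$, and with $\alpha\ge0$ or $\alpha+b<0$, the constant term of*
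$$T^{-l}X^{-b}\sum_{s\ge0}[\alpha+b]_s(1+X)^{\alpha+b-s}H_s$$
*is $\binom{\alpha+b}bS(a,b)$. Here the powers of $1+X$ are expanded in powers of $X$.*

*Proof.* Put $s=m+n$. As $v_\tau(X)=\tau-1$, we have $v(h_{m,n})+n(\tau-1)\ge s/2-2$. Take $\tau=1/2$ if $n\ge0$, and $\tau=2$ otherwise. This gives
$$v(h_{m,n})\ge\tfrac12(s+|n|)-2\ge\tfrac12\max(|m|,|n|)-2.$$
The coefficient of $X^{b-n}$ in $[\alpha+b]_s(1+X)^{\alpha+b-s}$ is zero if $n>b$. If $n\le b$, it is
$$\frac{[\alpha+b]_{b+m}}{(b-n)!}=\binom{\alpha+b}b[\alpha]_m[b]_n.\qquad∎$$

Below, $k$ and $J$ are viewed as elements of $\mathbf Z_p[a,b]$ through (2.2.1).

## 4.2 The case $k<pJ$

Take $e=p(q-1)$. Write
$$\lambda=\frac{T^q}{\varpi}(1+\rho_1),\qquad\mu=T^p(1+X+\rho_2),$$
where
$$\rho_1=\varpi T^{1-q}+\sum_{n\ge2}\varpi^{1-n}T^{q^n-q},\qquad\rho_2=\sum_{n\ge2}\varpi^{-n}T^{p(q^n-1)}.$$
We have
$$v_\tau(\rho_1)\ge\min(1-\tau/p,\ p\tau-1)\ge3/5,$$
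$$v_\tau(\rho_2)\ge\tau(q+1)-2\ge11,\qquad v_\tau(T^{-p})\ge-1/12.$$
As $3/5>1/(p-1)$, the binomial series $(1+\rho_1)^{-k}$ converges over $\mathbf C_p\langle a,b\rangle$ and has $v_\tau\ge0$. Hence
$$H_s=(1+\rho_1)^{-k}\sum_{i+r=s}g_iT^{-pi}\frac{\rho_2^r}{r!}$$
satisfies $v_\tau(H_s)\ge s/2$.

Expand $\mu^{J-i}$ in powers of $\rho_2$. Using $[J]_i[J-i]_r=[J]_{i+r}$ and $T^{pJ-qk}=T^{-pt}(\varpi X)^{-b}$, we get
$$\Xi=\varpi^{k-b}\,T^{-pt}X^{-b}\sum_s[J]_s(1+X)^{J-s}H_s\,\frac{dT}T.\tag{4.2.1}$$

The annulus separates $E[p]$ from the other zeros of $\lambda$. So the constant term in (4.2.1) is the sum of the residues of $\Xi$ on $E[p]$. By (4.1.1) and (3.1.1), this sum is
$$(-1)^tJ\,\Omega_2^{-J}\Omega_1^{1-k}\varpi^{k+1}e_{k,j}(\varpi P).\tag{4.2.2}$$
By Lemma 6 with $l=pt$, it is also $\varpi^{k-b}\binom JbS(a,b)$. Therefore
$$e_{k,j}(\varpi P)=\gamma(k,j)\,\frac{(-1)^t}{\varpi\Omega_1}S(a,b).$$
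Multiplication by $\varpi$ permutes the points under consideration, so Theorem 3 follows for sign $+$.

## 4.3 The case $k\ge pJ$

Take $e=q-1$. Write
$$\lambda=T(1+X+\rho_1),\qquad\mu=T^p(1+\rho_2),$$
where now
$$\rho_1=\sum_{n\ge2}\varpi^{-n}T^{q^n-1},\qquad\rho_2=\sum_{n\ge1}\varpi^{-n}T^{p(q^n-1)}.$$
We have $v_\tau(\rho_1)\ge11$, $v_\tau(\rho_2)\ge p\tau-1\ge3/2$ and $v_\tau(T^{-p})\ge-5/12$. Thus $v_\tau(g_iT^{-pi})\ge i/3$, and
$$H_s=\frac{\rho_1^s}{s!}\sum_{i\ge0}[J]_i\,g_iT^{-pi}(1+\rho_2)^{J-i}$$
converges and satisfies $v_\tau(H_s)\ge s/2$.

At a pair of the branch, $T^{pJ-k}=T^{-t}(\varpi X)^{-b}$. So the Laurent expansion of $\Xi$ at $0$ is
$$\Xi=\varpi^{-b}\,T^{-t}X^{-b}\sum_s[-k]_s(1+X)^{-k-s}H_s\,\frac{dT}T.$$
Lemma 6 with $l=t$ gives $\operatorname{Res}_0\Xi=\varpi^{-b}\binom{-k}bS(a,b)$. By (4.1.1),
$$e_{k,j}(P)=\gamma(k,j)\,\frac{(-1)^t}{\Omega_1}S(a,b).$$
This completes the proof of Theorem 3. ∎

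## 4.4 Proof of the Main Theorem and Theorem 1

The integral ideals in the ray class of $\mathfrak a_i$ are the $x\mathfrak a_i$ with $x\in1+\mathfrak f\mathfrak a_i^{-1}$. Each is obtained $w_{\mathfrak f}$ times, where $w_{\mathfrak f}$ is the number of units congruent to $1$ modulo $\mathfrak f$. So the left side of the Main Theorem equals
$$w_{\mathfrak f}^{-1}\sum_i\chi(\mathfrak a_i)^{-1}\sum_{P\in(\Omega+\mathfrak a_i^{-1}L)/L}e_{k,j}(P).$$
These points are nonzero and of order prime to $p$. The Main Theorem follows from Theorem 3.

Now let $E$ be defined over $\mathbf Q$. The numbers $\psi(\mathfrak b)$, for integral $\mathfrak b$ prime to $\mathfrak f$, fill out a union of residue classes modulo $\mathfrak f$. Let $D_0$ be the sum of the points $x\Omega$, with $x$ running over these classes. Then
$$\mathcal L(k,j)=e_{k,j}(D_0),\tag{4.4.1}$$
and Theorem 3 gives $L_p$. It is unique by Proposition 2(2).

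For $k-j>2$ the Euler product converges absolutely, so $\mathcal L(k,j)\ne0$. Part (1) now follows from Proposition 1. Part (2) follows from Proposition 2, since $L_p$ is bounded and uniformly continuous on the compact set $\mathcal D_N$.

For (3), take an integer $a_0<0$ and a large positive integer $b$, and put $\alpha_0=pa_0-t<0$. Define $(k,j)$ by the formulas $(+)$ of (2.2.1). Then $j\ge0$ and $k-j>2$. This pair need not have sign $+$, but (4.2.1) and (4.2.2) remain valid. Let $h_{m,n}$ be the coefficients of $L_p$. Summing over $D_0$, we find that $\mathcal L(k,j)$ is a nonzero multiple of
$$\sum_{m\le\alpha_0,\ n\le b}\frac{h_{m,n}(a_0,b)}{(\alpha_0-m)!\,(b-n)!}.\tag{4.4.2}$$
So this sum is not zero.

The function $[\alpha]_m$ is regular at $\alpha_0$ if $m>\alpha_0$. If $m\le\alpha_0$, its residue there is
$$\frac{(-1)^{\alpha_0+1}}{(-\alpha_0-1)!\,(\alpha_0-m)!}.$$
Thus the residue of the meromorphic function $a\mapsto L_p(a,b)$ at $a_0$ is a nonzero multiple of (4.4.2). The points $(a_0,b)$ are therefore poles, and they are dense in $\mathbf Z_p^2$.

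Finally, choose an integer $a\ge p$ which is $p$-adically close to $a_0$, so that $|L_p(a,b)|$ is large. For this $a$, only terms with $n\ge-\alpha$ occur. So $L_p(a,\cdot)$ is meromorphic and is regular at $b$. Choose an integer $b'\ge a$ which is $p$-adically close to $b$. Then $(a,b')$ belongs to the branch and $|L_p(a,b')|$ is large. ∎

*Remark 1.* The proof shows that the function of sign $+$ also sees the critical values outside its own cone. They occur as its residues.

# CHAPTER 5. DUAL EXPONENTIAL MAP

In this chapter and the next, $E$ is defined over $\mathbf Q$. Then $\psi(p)=\varpi$, and $[\varpi]$ reduces to the $q$-Frobenius. We can take $T$ over $\mathcal O$, with $\Omega_1=1$ and $\Omega_2\in\mathcal O^\times$.

Put $K_n=K_p(E[p^n])$. The character $\psi_p$ identifies $G=\mathrm{Gal}(K(E[p^\infty])/K)$ with $\mathcal O^\times$, and $p$ is totally ramified in this extension. Choose $\omega_n$ of exact order $p^n$ with $[\varpi]\omega_{n+1}=\omega_n$. Let $U$ be the inverse limit of the principal units of the $K_n$. It is a finitely generated $\mathbf Z_p[[G]]$-module [21].

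## 5.1 Local units from rational functions

Call a divisor $D$ on $E$ *good* if it is principal, defined over $K_p$, and supported on nonzero points of order prime to $p$. Then $\varpi D=D$.

Let $g$ have divisor $[-1]D$, with $g(0)=1$. Comparing divisors gives $\prod_{\omega\in E[p]}g(T\oplus\omega)=c\,g([\varpi]T)$, with $c\in1+p\mathcal O$. Put $g_D=c^{-1/(q-1)}g$. Then $u_D=(g_D(\omega_n))_n$ belongs to $U$.

**Lemma 7.** *Finitely many elements $u_D$ generate $U$ over $\mathbf Z_p[[G]]$.*

*Proof.* Reduction of Coleman power series is a topological isomorphism $U\cong1+T\mathbf F_q[[T]]$ (see [6]). The expansions of rational functions on the reduction of $E$ are dense in this group. As the reduction is supersingular, its points lift uniquely to points of order prime to $p$. So the divisor of such a function lifts to a good divisor. Hence the $u_D$ are dense in $U$, and Nakayama's lemma finishes the proof. ∎

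Rubin [18] makes a similar use of elliptic units of varying conductor.

## 5.2 Explicit reciprocity law

Put $V=K_p(\varphi)$. By class field theory, $H^1(K_p,V)=\mathrm{Hom}_G(U,V)$.

**Proposition 3.** *For $0\le j<k$, the line $H^1_f(K_p,V)$ is spanned by a homomorphism $\delta_{k,j}$ such that $\delta_{k,j}(u_D)=e_{k,j}(D)$ for every good divisor $D$.*

This is a form of the reciprocity law of Kato [12] for $j=0$, and of Han [11] and Tsuji [20] for $j>0$. We need it with a constant independent of $D$, so we give a proof. It follows Kato's method.

*Proof.* Let $\kappa(u)\in H^1(K_p,\mathcal O(\varphi^{-1})(1))$ be the Soulé twist of $u=(u_n)\in U$. Modulo $p^n$, it is the corestriction from $K_n$ of the Kummer class of $u_n$. The homomorphism attached to a class in $H^1(K_p,V)$ is, up to sign, its Tate pairing with $\kappa(u)$.

Since $k\ne j$, the exponential map is an isomorphism from the one-dimensional tangent space onto $H^1_f(K_p,V)$ [4, §3]. So $H^1_f$ is spanned by $u\mapsto\exp^*\kappa(u)$. We compute this for $u=u_D$.

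*Step 1: periods.* Let $B=B_{\rm dR}^+/\mathrm{Fil}^{k+1}$, and let $\mathcal A\subset B$ be the image of $A_{\inf}$. The symbol $O(p^n)$ denotes an element of $p^{n-C}\mathcal A$, with $C$ independent of $n$.

The $\omega_n$ have unique lifts $\hat\omega_n\in A_{\inf}$, for $n\ge0$, which are compatible under $[\varpi]$. They satisfy $\sigma\hat\omega_n=[\psi_p(\sigma)]\hat\omega_n$, and $t_1=\lambda(\hat\omega_0)$ is a uniformizer of $B_{\rm dR}^+$ (see [7]). For $x\in1+p^n\mathcal O$ we have, in $B$,
$$[x]\hat\omega_n=\omega_n\oplus\lambda^{-1}(xt_1/\varpi^n).\tag{5.2.1}$$
By (3.2.1), the limit $t_2=\lim\varpi^ny(\hat\omega_n)$ exists and satisfies $\sigma t_2=\bar\psi_p(\sigma)t_2$. Moreover
$$\varpi^ny([x]\hat\omega_n)=t_2+O(p^n)\qquad(x\in1+p^n\mathcal O).\tag{5.2.2}$$
The image of $t_2$ in $\mathbf C_p$ is congruent modulo $p$ to $\Omega_2\lambda(\omega_1^p)$, which has valuation $p/(q-1)<1$. So $t_2$ is invertible in $B$.

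Multiplication by $t_1^{-k}t_2^j$ maps $\mathcal O(\varphi^{-1})(1)$ equivariantly to
$$\mathcal N=t_1^{-k}\mathrm{Fil}^1B=\mathrm{Fil}^{1-k}B_{\rm dR}/\mathrm{Fil}^1B_{\rm dR}.$$
We use the symbol $O(p^n)$ also in $\mathcal N$, for the stable lattice $t_1^{-k}(\mathcal A\cap\mathrm{Fil}^1B)$.

By Tate's theorem, $H^1(K_p,\mathcal N)=K_p\log\psi_p$. By Kato's description of $\exp^*$ ([12, Chapter II]; see [11, §3.2]), $\exp^*\kappa(u)$ is a fixed nonzero multiple of the coefficient of $\log\psi_p$ in the image of $\kappa(u)$. This coefficient is a bounded functional on cocycles. Indeed, the coboundaries are a continuous image of a Banach space and have finite codimension, so they are closed.

*Step 2: the Kummer cocycle.* Put $g=g_D$ and $f=d\log g/d\lambda$. Choose a compatible system $\tilde u$ of $p$-power roots of $g(\omega_n)$, and let $c_n$ be its Kummer cocycle, with values in $\mathbf Z_p(1)\subset B$. The element $\ell_n=\log([\tilde u]/g(\hat\omega_n))$ of $\mathrm{Fil}^1B$ is $O(1)$. For $\sigma\in G_{K_n}$,
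$$c_n(\sigma)-(\sigma-1)\ell_n=\log\frac{g(\sigma\hat\omega_n)}{g(\hat\omega_n)}=\int_1^{\psi_p(\sigma)}f([x]\hat\omega_n)\,\frac{t_1\,dx}{\varpi^n}.\tag{5.2.3}$$
Integrals are taken termwise in the variable $s=(x-1)/\varpi^n\in\mathcal O$.

Write $D=\sum n_P(P)$ and $\Phi=\sum n_P\Phi_{j,P}$. Since $D$ is principal, $\sum n_P=0$ and $\sum n_PZ_P=f$. So Lemma 4 gives
$$\Phi=y^jf+\sum_{i<j}y^if_i,$$
with bounded power series $f_i$. By (5.2.2),
$$\varpi^{nj}\Phi([x]\hat\omega_n)=t_2^jf([x]\hat\omega_n)+O(p^n).$$
By (5.2.1), the two main terms are polynomials in $s$ of degree at most $k$. So the estimate also holds for their coefficients.

Now multiply (5.2.3) by $t_1^{-k}t_2^j$, and use that $x\equiv1$ and $\varphi(\sigma)\equiv1$ modulo $p^n$. Up to $O(p^n)$ and the coboundary of a bounded element, $t_1^{-k}t_2^jc_n(\sigma)$ equals
$$b_n(\sigma)=\int_1^{\psi_p(\sigma)}(xt_1)^{-k}\,\varpi^{nj}\Phi([x]\hat\omega_n)\,\frac{t_1\,dx}{\varpi^n}.$$

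*Step 3: the class of $b_n$.* By (5.2.1) and Lemma 5,
$$\Phi([x]\hat\omega_n)=\sum_{i\ge1}(-1)^{i+j-1}e_{i,j}(D+\omega_n)\Big(\frac{xt_1}{\varpi^n}\Big)^{i-1},$$
with coefficients in $K_n$. Here $D+\omega_n$ is the translate of $D$.

The terms with $i>k$ contribute zero in $\mathcal N$. A term with $i<k$ contributes the coboundary of a $K_n$-multiple of $t_1^{i-k}$. So $b_n$ is a cocycle, and its class is
$$(-1)^{k+j-1}\varpi^{n(j-k)}e_{k,j}(D+\omega_n)\log\psi_p.$$
Corestriction sums this over the points of exact order $p^n$. By (3.1.1) and $\varpi D=D$, the result is
$$(-1)^{k+j-1}(1-\varpi^{j-k})\,e_{k,j}(D)\log\psi_p.$$
This does not depend on $n$. Letting $n\to\infty$, we see that it is the image of $\kappa(u_D)$. As $1-\varpi^{j-k}\ne0$, the proposition follows. ∎

*Remark 2.* By Lemma 7, Proposition 3 and Theorem 3, the Bloch–Kato line at $p$ has homogeneous coordinates which are $\Gamma$-series. This takes the place of the ordinary filtration available at a split prime.

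# CHAPTER 6. SHAFAREVICH–TATE GROUP

## 6.1 The Selmer group

Fix a branch with $k\not\equiv pj\pmod{q-1}$. This condition says that $\varphi$ is nontrivial on $\mu_{q-1}\subset G$. For a $\mathbf Z_p[[G]]$-module $Y$, put $Y_\varphi=Y\otimes_{\mathbf Z_p[[G]],\varphi}\mathcal O$.

Let $\mathfrak X$ be the Galois group of the maximal abelian pro-$p$ extension of $K(E[p^\infty])$ unramified outside $p$. Class field theory gives an exact sequence
$$U\xrightarrow{\ \iota\ }\mathfrak X\longrightarrow\mathfrak Y\longrightarrow0.$$
The unramified module $\mathfrak Y$ is finitely generated, and it is killed by some nonzero $h\in\mathbf Z_p[[1+p\mathcal O]]$ (Greenberg [10]). We regard $\delta_{k,j}$ as a map $U_\varphi\to K_p$.

**Lemma 8.** *The Pontryagin dual of $\mathrm{Sel}(k,j)$ is $\mathfrak X_\varphi/\iota(\ker\delta_{k,j})$.*

*Proof.* Put $M=(K_p/\mathcal O)(\varphi)$. The groups $H^i(G,M)$ vanish, because $\mu_{q-1}$ acts nontrivially.

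Let $w\nmid p$ be a finite place. The inertia group at $w$ in $G$ has order prime to $p$, so its invariants in $M$ are $0$ or $M$. In the second case $\varphi(\mathrm{Frob}_w)\ne1$, since $k\ne j$. Hence $H^1_f(K_w,V)=0$. Moreover, a class in $H^1(K_w,M)$ is zero if and only if it becomes unramified over $K(E[p^\infty])$.

The classes satisfying the conditions away from $p$ therefore form $\mathrm{Hom}_G(\mathfrak X,M)$, which is dual to $\mathfrak X_\varphi$. Likewise $H^1(K_p,M)$ is dual to $U_\varphi$. By Proposition 3, the annihilator of the image of $H^1_f(K_p,V)$ is $\ker\delta_{k,j}$. ∎

Choose an ideal $\mathfrak a\ne(1)$ prime to $6p\mathfrak f$. Let $\Theta(z,L,\mathfrak a)$ be the elliptic function of [8, II.2], with divisor $12(\mathbf N\mathfrak a\,(0)-E[\mathfrak a])$. The function
$$\prod_{P\in D_0}\Theta(z+P,L,\mathfrak a)^{q-1}$$
is defined over $K$. By the distribution relation it equals $g_{D_1}$, for the good divisor
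$$D_1=12(q-1)\Big(\mathbf N\mathfrak a\,D_0-\sum_{Q\in E[\mathfrak a]}(D_0+Q)\Big).$$
Its values at the $\omega_n$ are global units [8, II.2.4]. Hence $\iota(u_{D_1})=0$, and Lemma 8 gives an exact sequence
$$\delta_{k,j}(U_\varphi)/\mathcal O\,\delta_{k,j}(u_{D_1})\longrightarrow\mathrm{Sel}(k,j)^\vee\longrightarrow\mathfrak Y_\varphi\longrightarrow0.\tag{6.1.1}$$
By (3.1.1) and (4.4.1),
$$e_{k,j}(D_1)=12(q-1)\big(\mathbf N\mathfrak a-\psi(\mathfrak a)^k\bar\psi(\mathfrak a)^{-j}\big)\mathcal L(k,j).\tag{6.1.2}$$
This is nonzero when $k-j>2$.

## 6.2 Proof of Theorem 2

By Lemma 7, we can add good divisors $D_2,\dots,D_r$ to $D_1$ so that the $u_i=u_{D_i}$ generate $U$. By Proposition 3 and Theorem 3, there are $\Gamma$-series $S_i$ with
$$\delta_{k,j}(u_i)=\gamma(k,j)S_i(a,b).$$
By (6.1.2), $S_1$ is not identically zero.

The value $\varphi(h)$ is an analytic function of $(k,j)\in\mathbf Z_p^2$. It is not identically zero, because the characters $u\mapsto u^k\bar u^{-j}$ of $1+p\mathcal O$ are Zariski dense. So its zeros form a compact set of measure zero.

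Let $\varepsilon>0$. By Proposition 2, we can choose $N$ so that, outside a set $\Sigma$ of upper density $<\varepsilon$,
$$(a,b)\in\mathcal D_N,\qquad v(S_1(a,b))\le N,\qquad v(\varphi(h))\le N.$$
The $S_i$ are bounded on $\mathcal D_N$. By (6.1.1), there is therefore a single $M\ge1$ such that $p^M$ kills $\mathrm{Sel}(k,j)$ for all pairs outside $\Sigma$. These groups are finite, since their duals are finitely generated.

The $S_i$ are also uniformly continuous on $\mathcal D_N$. So we can choose $n$ such that any two pairs $(k,j)\equiv(k',j')\pmod{p^n}$ of the branch, both outside $\Sigma$, satisfy
$$\varphi\equiv\varphi'\pmod{p^M},\qquad S_i(a,b)\equiv S_i(a',b')\pmod{p^{M+N}}\quad\text{for all }i.$$
The first congruence identifies $U_\varphi/p^M$ with $U_{\varphi'}/p^M$, and $\mathfrak X_\varphi/p^M$ with $\mathfrak X_{\varphi'}/p^M$.

Let $i_0$ minimize $v(S_i(a,b))$. This minimum is at most $N$, so $i_0$ also minimizes $v(S_i(a',b'))$. The maps
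$$\delta_{k,j}/\delta_{k,j}(u_{i_0}):U_\varphi\to\mathcal O,\qquad\delta_{k',j'}/\delta_{k',j'}(u_{i_0}):U_{\varphi'}\to\mathcal O$$
are then surjective, and they agree modulo $p^M$ on the generators $u_i$. Their kernels therefore have the same image modulo $p^M$. Since $p^M$ kills both Selmer groups, Lemma 8 gives
$$\mathrm{Sel}(k,j)\cong\mathrm{Sel}(k',j').$$

Thus, outside $\Sigma$, the isomorphism class of $\mathrm{Sel}(k,j)$ agrees with a periodic function taking finitely many values, all of them finite modules. Residue classes have natural densities in the branch. So the upper and lower densities of the pairs with a given Selmer group differ by at most $2\varepsilon$. Also, finitely many finite modules account for a set of lower density at least $1-\varepsilon$. As $\varepsilon$ is arbitrary, Theorem 2 follows. ∎
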